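# Correlated Equilibria Faster than Linear Programming via Multiscale Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes an $\varepsilon$-correlated equilibrium of any two-player game with $d$ actions per player in time $d^{\omega+2}\operatorname{polylog}(d/\varepsilon)$ and nearly linear space, where $\omega$ is the exponent of matrix multiplication. To our knowledge, this is the first high-precision algorithm that is faster than general linear programming, which takes time $d^{2\omega}$ on this problem. For $n$-player polymatrix games, the running time is $\tilde O(n^{\omega+1}d^{\omega+2})$, compared with $\tilde O(n^3d^6)$ for Ellipsoid Against Hope with the fastest cutting-plane method. The algorithm uses neither ellipsoids nor cutting planes. It increases a barrier on the slacks of the incentive constraints, and each linear system it solves has one unknown per action rather than one per constraint. The analysis rests on a new inequality for stationary flows of Markov chains.

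## 1 Introduction

Correlated equilibrium [Aum74] is a standard solution concept for general-sum games, in large part because it is tractable. Finding a Nash equilibrium is PPAD-complete even for two players [DGP09, CDT09]. The correlated equilibria of a $d\times d$ game, in contrast, are the feasible points of a linear program with $d^2$ variables and $2d(d-1)$ incentive constraints.

Existing algorithms are of two kinds. Learning dynamics exploit the structure of the game and have cheap iterations, but their running time grows polynomially in $1/\varepsilon$. High-precision algorithms pass the problem to a general solver. For two players this is a linear programming solver. For succinct multiplayer games it is the ellipsoid method or another cutting-plane method, through the *Ellipsoid Against Hope* algorithm [PR08, JL15]. These solvers maintain matrices indexed by pairs of incentive constraints, so they handle $d^4$ numbers for a game described by $O(d^2)$ payoffs.

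This leaves two basic questions. Can a correlated equilibrium be found to high precision faster than a general solver can solve its linear program? Can the cutting-plane method be avoided in multiplayer games, where that program has exponential size? We answer the first question affirmatively, and the second affirmatively for polymatrix games.

### 1.1 Overview of the Result and Techniques

Our algorithm, *Optimistic Barrier Ascent* (OBA), computes an $\varepsilon$-correlated equilibrium of an $n$-player polymatrix game with $\tilde O(nd^2)$ products and inversions of matrices of order at most $nd$. Every two-player game is a polymatrix game. Throughout, $\tilde O$ hides powers of $\log(nd/\varepsilon)$.

| Method | Players | Time | Order of matrices |
|---|---|---|---|
| Linear programming [CLS21, Bra20, J+26] | $2$ | $\tilde O(d^{2\omega})$ | $d^2$ |
| Tall linear programming [BLL+21] | $3$ | $\tilde O(d^5)$ | $d^2$ |
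| Ellipsoid Against Hope [PR08, JL15] with [JLSW20] | $n$ | $\tilde O(n^3d^6)$ | $nd^2$ |
| **OBA [this paper]** | $n$ | $\tilde O(n^{\omega+1}d^{\omega+2})$ | $nd$ |

*Table 1: High-precision algorithms for correlated equilibria of polymatrix games. The earlier bounds come from substituting the dimensions of the problem into the cited solvers.*

With the bound $9/4$ on the exponent of matrix multiplication [Ope26], our exponent of $d$ is $4.25$, up to an arbitrarily small loss. The previous exponents were $4.5$ for two players, $5$ for three, and $6$ for four or more. With classical matrix multiplication, the two-player exponent drops from $6$ to $5$.

Our dependence on $\log(1/\varepsilon)$ is polynomial rather than linear, so these comparisons apply when $\log(1/\varepsilon)=d^{o(1)}$. This includes every inverse-polynomial accuracy. The cutting-plane bound remains better when $n$ exceeds roughly $d^7$.

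**Technical Contributions.** The algorithm builds a mixture of product distributions, adding one component per iteration. It has three ingredients.

First, we construct a *multiscale barrier* (Section 3.1). Among the constraints attached to one recommendation, it gives the $k$-th tightest a weight of at least about $d/k$. The total weight is only $O(d^2\log d)$ per player.

Second, the gradient of the barrier defines a Markov chain for each player. We prove that its stationary distribution responds stably to perturbations, in every coordinate and with no polynomial loss in $d$ (Section 3.2). This follows from a flow inequality (Lemma 5.6) that requires neither reversibility nor rapid mixing.

Third, we let the players respond to a predicted utility vector, and we find a prediction that is nearly proportional to the utilities it produces (Section 3.3). This takes few linear solves. The resulting component either increases the barrier by $1/\operatorname{polylog}(nd/\varepsilon)$ or can be given so much mass that the algorithm stops.

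### 1.2 Prior Work on High-Precision Correlated Equilibria

Hart and Schmeidler [HS89] and Nau and McCardle [NM90] proved the existence of correlated equilibria by duality. Multipliers on the incentive constraints define a Markov chain for each player, and the product of the stationary distributions satisfies the weighted constraint with equality.

Papadimitriou and Roughgarden [PR08] used this identity as a separation oracle, and Jiang and Leyton-Brown [JL15] made their algorithm exact. Extensions to extensive-form and convex games [HvS08, FP24, DFF+25] also run the ellipsoid method. We use a perturbed form of the same identity.

Maximizing welfare over the correlated equilibria of a polymatrix game is NP-hard [PR08]. Like Ellipsoid Against Hope, OBA finds an equilibrium without optimizing an objective.

### 1.3 Additional Related Work

No-swap-regret dynamics converge to correlated equilibria [HM00, BM07], and the fastest take $\operatorname{poly}(n,d)/\varepsilon$ rounds up to logarithms [AFK+22, Tsu26, Mai26]. The algorithms of [PR24, DDFG24] depend much more mildly on $d$, at a cost exponential in $1/\varepsilon$.

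Several ideas that we use come from earlier work.

- Soleymani, Piliouras and Farina [SPF25] choose the scale of a soft maximum by a capped one-dimensional maximization with a logarithmic regularizer. Their construction is related to the lifting of [FAL+22]. Our barrier applies this device to a different function, once for each dyadic rank.
- Multiplicative stability of stationary distributions is used in [CP20, AFK+22], where it comes from the Markov chain tree theorem at a polynomial cost in $d$. Tsuchiya [Tsu26] uses a hybrid regularizer for swap regret.
- Anagnostides et al. [AFPS22] show that optimistic play in bimatrix games either approaches a Nash equilibrium or accumulates negative regret. Our iterations satisfy a similar dichotomy.
- Anagnostides, Panageas and Yan [APY26] solve affine variational inequalities over a Euclidean ball in polynomial time. Our prediction problem is a coarse version of theirs. We give a separate procedure because we need to count linear solves.

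Measuring progress by a logarithmic potential goes back to Karmarkar [Kar84].

## 2 Preliminaries

We write $[d]=\{1,\dots,d\}$, $\Delta^d$ for the probability simplex, $\mathbf 1$ for the all-ones vector, and $|\cdot|_2$ for the Euclidean norm.

**Polymatrix Games.** There are $n\ge2$ players with $d\ge2$ actions each, and a matrix $A_{ij}\in\mathbb R^{d\times d}$ for each ordered pair $i\ne j$. At a profile $x\in(\Delta^d)^n$, the utilities of the actions of player $i$ form the vector
$$u_i(x)=\sum_{j\ne i}A_{ij}x_j .$$

**Assumption 2.1.** All entries of the matrices $A_{ij}$ lie in $[0,1/(n-1)]$.

Every polymatrix game can be put in this form by shifting and scaling payoffs.

**Correlated Equilibrium.** For a player $i$ and actions $a,b$, let
$$r_{i,ab}(x)=x_i[a]\,\big(u_i(x)[b]-u_i(x)[a]\big)\in[-1,1].$$
The *regret vector* $r(x)$ collects these numbers for all $i$ and all $a\neq b$. It is affine in each $x_j$ separately. A distribution $\mu$ over pure profiles, or a mixture of product distributions, is an *$\varepsilon$-correlated equilibrium* if
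$$\sum_a\max_b\ \mathbb E_\mu[r_{i,ab}]\le\varepsilon\qquad\text{for every player } i.$$
In particular, $\mathbb E_\mu[r]\le(\varepsilon/d)\mathbf 1$ suffices.

**Model of Computation.** We count bit operations, in addition to reading the input. We fix $\omega\geq 2$ such that two integer matrices of order $m$ with $b$-bit entries can be multiplied in time $m^\omega\operatorname{poly}(b,\log m)$ and space $m^2\operatorname{poly}(b,\log m)$. The value $3$ qualifies, as does every constant above the exponent of matrix multiplication in characteristic zero. We first describe the algorithm in exact arithmetic and treat rounding in Section 5.2.6.

**Parameters.** For $\varepsilon\in(0,1)$, set
$$L=\Big\lceil\log_2\frac{nd}{\varepsilon}\Big\rceil,\qquad \ell=30L,\qquad S=2^{\ell},\qquad p=\lceil\log_2 d\rceil,\qquad R=\frac1{50\sqrt\ell}.$$

## 3 Optimistic Barrier Ascent

OBA maintains a positive *slack* $s_{i,ab}$ for every incentive constraint. Adding a profile $x$ with mass $\eta$ subtracts $\eta\, r(x)$ from the slacks. Each iteration also adds one unit to every slack.

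If the slacks stay at least $1$, then after $t$ iterations the cumulative regrets are at most $t$, however large the total mass is. The goal is therefore to reach total mass $S/2$ in a number of iterations that depends only polylogarithmically on $S$.

**Theorem 3.1** (Informal; see Theorem 5.3). *OBA computes an $\varepsilon$-correlated equilibrium of an $n$-player polymatrix game in time $\tilde O(n^{\omega+1}d^{\omega+2})$.*

For two players, the mixture can be accumulated in a $d\times d$ table.

**Corollary 3.2.** *An $\varepsilon$-correlated equilibrium of any $d\times d$ game with payoffs in $[0,1]$ can be computed deterministically in time $\tilde O(d^{\omega+2})$ and space $\tilde O(d^2)$.*

> **Algorithm 1: Optimistic Barrier Ascent (OBA)**
>
> Set $s\gets\mathbf 1$ and $W\gets0$. While $W<S/2$:
>
> 1. Compute the weights $w$ and rates $F$ from $s$ (Section 3.1).
> 2. Form the response map $x(\cdot)$ (Section 3.2).
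> 3. Find a prediction $(v,\alpha)$ as in Theorem 3.5.
> 4. Set $x\gets x(v)$ and $\eta\gets1/(144p\alpha)$, and output $(x,\eta)$.
> 5. Set $s\gets s-\eta\, r(x)+\mathbf 1$ and $W\gets W+\eta$.
>
> The equilibrium is the mixture of the output profiles with probabilities $\eta/W$.

### 3.1 The Multiscale Barrier

A *row* consists of the $d-1$ slacks with a fixed player $i$ and recommendation $a$. We write them as $(s_b)_b$. Let $\mathcal K=\{4,8,\dots,2^{p+1}\}$, a set of size $p$. For $k\in\mathcal K$, define
$$\psi_k(s)=\max_{\lambda}\Big\{k\ln\lambda-\sum_b\ln\big(1+\lambda s_b^{-p}\big)\Big\},\tag{3.1}$$
where $\lambda$ ranges over the numbers $2^j\le S^p$ with $j\in\mathbb Z$. The barrier of the row is
$$\varphi(s)=\frac1p\sum_{k\in\mathcal K}\frac dk\,\psi_k(s).$$
The potential $\Phi$ is the sum of $\varphi$ over all $nd$ rows.

Let $\lambda_k$ be the smallest maximizer in (3.1). Define
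$$q_{k,b}=\frac{\lambda_ks_b^{-p}}{1+\lambda_ks_b^{-p}},\qquad w_b=\sum_{k\in\mathcal K}\frac dk\,q_{k,b},\qquad F_b=\frac{w_b}{s_b}.$$
We call $w_b$ the *weight* and $F_b$ the *rate* of the constraint. The vector $q_k$ is a soft indicator of roughly the $k$ smallest slacks. The *soft rank* of a constraint in its row is
$$m_b=\sum_c\min\{1,F_c/F_b\}.\tag{3.2}$$

**Theorem 3.3** (Properties of the barrier). *The function $\varphi$ is nondecreasing in every coordinate. It satisfies $\varphi(\mathbf 1)\ge-dp$, and $\varphi\le dp\ln S$ everywhere. If all slacks of the row lie in $[1,S]$, then the following also hold.*

- *Weights: $1/8\le w_b\le d/2$ and $w_b\ge d/(24m_b)$ for every $b$.*
- *Smoothness: if $s'_b=(1-\rho_b)s_b$ with $|\rho_b|\le1/(4p)$ for every $b$, then*
$$\varphi(s')\ge\varphi(s)-\sum_bw_b\rho_b-4p\sum_bw_b\rho_b^2 .$$

### 3.2 The Response Map

For the rest of this section, all slacks lie in $[1,S]$. For player $i$, let $Q_i$ be the Markov generator with off-diagonal entries $F_{i,ab}$ and zero row sums. Let $\pi_i$ be its stationary distribution. Define the symmetric matrix $H_i$ by
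$$y^\top H_iy=\sum_{a\ne b}w_{i,ab}\left(\frac{\pi_i[a]\,(y[b]-y[a])}{s_{i,ab}}\right)^2 .\tag{3.3}$$
Its kernel consists of the constant vectors.

A *prediction* is an element of
$$V=\{v\in(\mathbb R^d)^n: v_i[d]=0\text{ for all }i\}.$$
We equip $V$ with the inner product $\langle v,v'\rangle=\sum_iv_i^\top H_iv_i'$ and the corresponding norm $\|\cdot\|$. The *response* $x(v)$ is defined by
$$Q_i^\top x_i(v)=-H_iv_i,\qquad \mathbf 1^\top x_i(v)=1 .\tag{3.4}$$
By Lemma 5.4, this system has a unique solution, which is affine in $v$. We have $x_i(0)=\pi_i$.

**Theorem 3.4** (Stability of responses). *For all $v\in V$, $i\in[n]$ and $a\in[d]$,*
$$\left|\frac{x_i(v)[a]}{\pi_i[a]}-1\right|\le\frac{\|v\|}{R}.$$
*In particular, if $\|v\|\le R$, then $x(v)$ is a strategy profile and $x_i(v)\le2\pi_i$ for every $i$.*

### 3.3 The Prediction Problem

Let $U(v)\in V$ be the utility vector produced by the response to $v$, shifted so that each player's last coordinate is zero:
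$$U(v)_i=u_i(x(v))-u_i(x(v))[d]\,\mathbf 1 .$$
Since the game is polymatrix, $U$ is affine. We seek a prediction that is nearly proportional to its outcome.

**Theorem 3.5** (Aligned predictions). *With $O(\log L)$ products and inversions of matrices of order at most $nd$, one can find $v\in V$ and $\alpha\in[S^{-2},2S]$ such that*
$$\|v\|\le R,\qquad \|U(v)-\alpha v\|\le\alpha R/2,$$
*and either $\|v\|=R$ or $\alpha=S^{-2}$.*

## 4 Extension to Exact Equilibria

Because the running time is polynomial in $\log(1/\varepsilon)$, the output of OBA can be rounded to an exact equilibrium. As in [JL15], we pass from product distributions to pure profiles. We claim polynomial time here, but no speedup.

**Corollary 4.1.** *An exact correlated equilibrium of a polymatrix game with rational payoffs can be computed in polynomial time by one run of OBA, followed by interior-point solves of explicit linear programs of polynomial size.*

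*Proof.* Let $D$ be a common denominator of the payoffs, and let $m=nd(d-1)$. For a nonempty set $P$ of pure profiles, consider the program
$$\min\{\theta\ge0:\ \mathbb E_\mu[r]\le\theta\mathbf 1,\ \mu\text{ a distribution on }P\}.\tag{4.1}$$
Apart from nonnegativity, it has $m+1$ constraints. After scaling, their coefficients are integers of absolute value at most $D$. By Cramer's rule, the optimal value is either zero or at least $\theta_0=((m+1)D)^{-(m+1)}$.

Run OBA with $\varepsilon=\theta_0/2$. We replace each output profile $x$ by a mixture of at most $m+1$ pure profiles with mean regret vector $r(x)$, treating one player at a time. Expanding the next player's mixed strategy turns at most $m+1$ partially pure profiles into at most $d(m+1)$, and it preserves the mean. The requirements that the probabilities sum to one and that the mean equal $r(x)$ are $m+1$ linear equations. A basic nonnegative solution therefore reduces the support to at most $m+1$ again. The data of these systems are regret vectors of partially pure versions of $x$, so they have polynomial length.

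Let $P$ contain all the resulting pure profiles. The value of (4.1) is at most $\theta_0/2$, and hence is zero. All these programs can be solved exactly by an interior-point method with rounding to a vertex [Kar84]. ∎

## 5 Analysis of Optimistic Barrier Ascent

The convergence proof uses only the following property of an iteration. Below, $e$ ranges over the constraints $(i,a,b)$.

**Definition 5.1.** Let $x$ be a strategy profile, let $\eta>0$, and put $\rho_e=\eta\, r_e(x)/s_e$. The step $(x,\eta)$ is *admissible* if $|\rho_e|\le1/(4p)$ for all $e$, and either $\eta\ge S/2$ or
$$-\sum_ew_e\rho_e-4p\sum_ew_e\rho_e^2\ \ge\ \frac{R^2}{1000p}.\tag{5.1}$$

**Theorem 5.2** (Progress per iteration). *If all slacks lie in $[1,S]$, then the step taken by OBA is admissible.*

**Theorem 5.3** (Formal version of Theorem 3.1). *Under Assumption 2.1, OBA stops after at most*
$$T=2^{22}nd^2p^2\ell^2=O\big(nd^2\log^2 d\,\log^2(nd/\varepsilon)\big)$$
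*iterations and outputs an $\varepsilon$-correlated equilibrium. It can be implemented deterministically with $\tilde O(n^{\omega+1}d^{\omega+2})$ bit operations and $\tilde O(n^2d^2)$ bits of working space.*

### 5.1 Proof Sketch

By (3.4), playing $x(v)$ with mass $\eta$ increases $\Phi$ by $\eta\langle v,U(v)\rangle$ to first order. As long as $x(v)\le2\pi$, the second-order loss is $O(p\eta^2\|U(v)\|^2)$. An aligned prediction of norm $R$ therefore gains $\Omega(R^2/p)$. The potential can increase by only $\tilde O(nd^2)$ in total, which bounds the number of iterations.

The main difficulty is to make $R$ large. With the ordinary logarithmic barrier, all weights equal $1$. If the chain is close to a path, small changes on consecutive edges accumulate, and the response can move by a relative amount of order $\sqrt d\,\|v\|$. The same argument would then give $d^3$ iterations and no improvement over linear programming. Giving every constraint weight $d$ does not help, since it multiplies the range of the potential by $d$. Lemma 5.6 shows that weight $d/m_b$ is enough, and the multiscale barrier supplies this weight at a logarithmic cost.

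### 5.2 Detailed Analysis

#### 5.2.1 Auxiliary Lemmas

**Lemma 5.4.** *Let $Q$ be a generator on $[d]$ whose off-diagonal rates $F_{ab}$ lie in $[\gamma,\kappa\gamma]$, where $\gamma>0$. Let $B=\gamma\mathbf 1\mathbf 1^\top-Q^\top$.*

1. *The matrix $B$ is invertible, and $\|B^{-1}\|_{1\to1}\le1/(d\gamma)$.*
2. *If $\mathbf 1^\top g=0$, the system $Q^\top x=-g$, $\mathbf 1^\top x=1$ has the unique solution $x=B^{-1}(\gamma\mathbf 1+g)$.*
3. *The stationary distribution satisfies $\pi_b\ge1/(d\kappa)$ for all $b$, and the range of $Q$ is $\{y:\pi^\top y=0\}$.*

*Proof.* The off-diagonal entries of $B$ are nonpositive, and its column sums equal $d\gamma$. Hence $\|By\|_1\ge d\gamma\|y\|_1$ for all $y$, which proves the first claim.

Summing the coordinates of $Bx=\gamma\mathbf 1+g$ gives $\mathbf 1^\top x=1$. Given this, the equation is equivalent to $Q^\top x=-g$. This proves the second claim.

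Stationarity gives
$$(d-1)\kappa\gamma\,\pi_b\ \ge\ \pi_b\sum_{c\ne b}F_{bc}=\sum_{a\ne b}\pi_aF_{ab}\ \ge\ \gamma(1-\pi_b),$$
so $\pi_b\ge1/(d\kappa)$. By the second claim, $\pi$ spans the kernel of $Q^\top$, which determines the range of $Q$. ∎

**Lemma 5.5** (Newton's iteration [PR85]). *Consider a matrix of order at most $S$ whose norm and inverse norm are $S^{O(1)}$. For every constant $C$, its inverse can be computed to additive error $S^{-C}$ with $O(\ell)$ products of matrices with $O(\ell)$-bit entries.*

#### 5.2.2 Proofs for the Multiscale Barrier

*Proof of Theorem 3.3.* Write $z_b=s_b^{-p}$. For each $\lambda$, the objective in (3.1) is increasing in $s$ and is at most $kp\ln S$. Hence $\varphi$ is nondecreasing and at most $dp\ln S$. At $s=\mathbf 1$, the choice $\lambda=2^{-p}$ gives $\psi_k\ge-kp\ln2-1\ge-kp$, since $k\ge4$. Thus $\varphi(\mathbf 1)\ge-dp$.

**Weights.** Doubling $\lambda$ changes the objective in (3.1) by
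$$k\ln2-\sum_c\ln\Big(1+\frac{\lambda z_c}{1+\lambda z_c}\Big).\tag{5.2}$$
If $\lambda_k<S^p$, this change is nonpositive at $\lambda_k$. In that case
$$\sum_cq_{k,c}\ge k\ln2>k/2.\tag{5.3}$$

Fix $b$, and let $M=\sum_c\min\{1,z_c/z_b\}$, so that $1\le M\le d-1$. Let $k$ be the smallest power of two that exceeds $2M$. Then $k\in\mathcal K$ and $k\le4M$.

Suppose that $\lambda_kz_b<1$. Since $z_b\ge S^{-p}$, we have $\lambda_k<S^p$. Moreover, $q_{k,c}\le\min\{1,z_c/z_b\}$ for every $c$, so $\sum_cq_{k,c}\le M<k/2$. This contradicts (5.3). Therefore $q_{k,b}\ge1/2$, and
$$w_b\ge\frac d{2k}\ge\frac d{8M}\ge\frac18 .$$
Also $w_b\le d\sum_{k\in\mathcal K}1/k\le d/2$.

It remains to compare $M$ with $m_b$. As functions of $z_c$, each $q_{k,c}$ is increasing and each $q_{k,c}/z_c$ is decreasing. There are three kinds of terms.

- If $s_c\le s_b$, then $w_c\ge w_b$ and $F_c\ge F_b$. The index $c$ contributes $1$ to both $M$ and $m_b$.
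- If $s_b<s_c\le2s_b$, then $w_c/w_b\ge z_c/z_b$, so $F_c/F_b\ge z_c/(2z_b)$. The contribution to $M$ is at most twice the contribution to $m_b$.
- If $s_c>2s_b$, then $z_c/z_b<2^{-p}\le1/d$. These terms contribute at most $1$ to $M$ in total.

Since $m_b\ge1$, we get $M\le2m_b+1\le3m_b$. Hence $w_b\ge d/(24m_b)$.

**Smoothness.** Evaluate the objective for $s'$ at the old maximizer $\lambda_k$. This gives
$$\psi_k(s')-\psi_k(s)\ \ge\ -\sum_b\ln\Big(1+q_{k,b}\big((1-\rho_b)^{-p}-1\big)\Big)\ \ge\ -\sum_bq_{k,b}\big((1-\rho_b)^{-p}-1\big).$$
For $|\rho|\le1/(4p)$, Bernoulli's inequality gives $(1-|\rho|)^{p+2}\ge1/4$. Taylor's theorem then yields
$$(1-\rho)^{-p}-1\le p\rho+2p(p+1)\rho^2\le p\rho+4p^2\rho^2 .$$
Multiplying by $d/(pk)$ and summing over $k$ completes the proof. ∎

Consequently, when the slacks lie in $[1,S]$, Lemma 5.4 applies to each $Q_i$ with
$$\gamma=1/(8S),\qquad\kappa=4dS.\tag{5.4}$$

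#### 5.2.3 The Flow Inequality and Stability of Responses

**Lemma 5.6** (Flow inequality). *In the setting of Lemma 5.4, let $f_{ab}=\pi_aF_{ab}$ and $m_{ab}=\sum_{c\ne a}\min\{1,F_{ac}/F_{ab}\}$. Then, for every $y\in\mathbb R^d$,*
$$\sum_{a\ne b}m_{ab}\,f_{ab}^2\,(y_b-y_a)^2\ \le\ d\,\big(1+12\ln(1+d^3\kappa^2)\big)\Big(\sum_a\pi_a\,|(Qy)_a|\Big)^2 .$$

*Proof.* If $Qy=0$, then $y$ is constant and the claim is trivial. Otherwise, scale $y$ so that $\sum_a\pi_a|(Qy)_a|=1$. Write
$$D_{ab}=|y_b-y_a|,\qquad j_{ab}=f_{ab}D_{ab},$$
and let $I_{ab}$ be the closed interval between $y_a$ and $y_b$.

**Step 1: A bound at every threshold.** Fix $\theta\in\mathbb R$, and let $\sigma_a=\operatorname{sign}(y_a-\theta)\in\{-1,0,1\}$. By stationarity, $f$ is a circulation. Hence $\sum_{a\ne b} f_{ab}|y_a-\theta|=\sum_{a\ne b} f_{ab}|y_b-\theta|$, and so
$$1\ \ge\ -\sum_a\sigma_a\pi_a(Qy)_a=\sum_{a\ne b}f_{ab}\,\sigma_a(y_a-y_b)=\sum_{a\ne b}f_{ab}\big(|y_b-\theta|-\sigma_a(y_b-\theta)\big).$$
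Every term on the right is nonnegative. If $\theta\in I_{ab}$, then $\sigma_a(y_b-\theta)\le0$. Therefore
$$\sum_{(a,b):\ \theta\in I_{ab}}f_{ab}\,|y_b-\theta|\le1\qquad\text{for every }\theta.\tag{5.5}$$
Taking $\theta=y_a$ gives
$$\sum_{c\ne a}j_{ac}\le1\qquad\text{for every }a.\tag{5.6}$$

**Step 2: From ranks to nearby vertices.** Let $N_{ab}$ be the number of $c\in[d]$, including $c=a$, such that $|y_c-y_a|\le D_{ab}$. We have
$$m_{ab}\,j_{ab}=\sum_{c\ne a}D_{ab}\min\{f_{ab},f_{ac}\}.$$
There are $N_{ab}-1$ terms with $D_{ac}\le D_{ab}$, and each is at most $j_{ab}\le1$. Every other term is at most $j_{ac}$, so by (5.6) these terms sum to at most $1$. Thus $m_{ab}j_{ab}\le N_{ab}$.

Let $E_c=\{(a,b):a\neq b,\ |y_c-y_a|\le D_{ab}\}$. Then
$$\sum_{a\ne b}m_{ab}\,j_{ab}^2\ \le\ \sum_{a\ne b}N_{ab}\,j_{ab}=\sum_{c\in[d]}\ \sum_{(a,b)\in E_c}j_{ab}.\tag{5.7}$$

**Step 3: The sum for one vertex.** Fix $c$. Let $f_{\min}$ and $f_{\max}$ be the extreme values of $f$, and set $\delta=1/(d^2f_{\max})$. The edges with $D_{ab}<\delta$ contribute at most $1$ to the inner sum in (5.7).

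Consider any other edge $(a,b)\in E_c$. Every $\theta\in I_{ab}$ satisfies $|\theta-y_c|+\delta\le3D_{ab}$, so
$$\int_{I_{ab}}\frac{f_{ab}\,|y_b-\theta|}{|\theta-y_c|+\delta}\,d\theta\ \ge\ \frac{f_{ab}D_{ab}^2/2}{3D_{ab}}=\frac{j_{ab}}6 .$$
By (5.6), all coordinates of $y$ are within $1/f_{\min}$ of $y_c$. Divide (5.5) by $|\theta-y_c|+\delta$ and integrate over $|\theta-y_c|\le1/f_{\min}$. It follows that these edges contribute at most
$$12\ln\Big(1+\frac1{\delta f_{\min}}\Big)=12\ln\Big(1+d^2\,\frac{f_{\max}}{f_{\min}}\Big).$$
Lemma 5.4 gives $f_{\max}/f_{\min}\le d\kappa^2$. Summing over $c$ in (5.7) proves the lemma. ∎

*Proof of Theorem 3.4.* Fix a player $i$ and omit this index from $Q$, $H$, $\pi$ and $w$. By (3.3) and Theorem 3.3,
$$y^\top Hy=\sum_{a\ne b}\frac{f_{ab}^2(y_b-y_a)^2}{w_{ab}}\le\frac{24}d\sum_{a\ne b}m_{ab}\,f_{ab}^2\,(y_b-y_a)^2 .$$
By (5.4), $1+d^3\kappa^2=1+16d^5S^2\le S^3$. Also $24(1+36\ln S)\le625\ell$. Lemma 5.6 therefore gives
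$$(y^\top Hy)^{1/2}\le25\sqrt\ell\ \sum_b\pi_b\,|(Qy)_b| .\tag{5.8}$$

Fix an action $a$, and let $e_a$ be its unit vector. The vector $e_a/\pi_a-\mathbf 1$ is orthogonal to $\pi$. By Lemma 5.4, there is a $y$ with $-Qy=e_a/\pi_a-\mathbf 1$. For this $y$, the sum in (5.8) equals $2(1-\pi_a)$, so $(y^\top Hy)^{1/2}\le50\sqrt\ell=1/R$. By (3.4),
$$\frac{x_i(v)[a]}{\pi_a}-1=-x_i(v)^\top Qy=v_i^\top Hy .$$
By Cauchy–Schwarz, the absolute value of the right side is at most $\|v\|/R$. ∎

#### 5.2.4 Proofs for the Prediction Problem

*Proof of Theorem 3.5.* Identify $V$ with $\mathbb R^N$, where $N=n(d-1)$, and write $U(v)=u^0+Jv$. By Lemma 5.4, we can form $u^0$ and $J$ with a constant number of matrix products and one block-diagonal inversion. We will use the crude bounds
$$S^{-3}|v|_2\le\|v\|\le S|v|_2,\qquad\|u^0\|\le nd.\tag{5.9}$$
The lower bound follows from the terms of (3.3) with $b=d$, since $w_e\ge1/8$, $s_e\le S$ and $\pi_i[a]\ge1/(4d^2S)$. The upper bounds follow from $w_e\le d/2$, $s_e\geq1$ and Assumption 2.1.

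**Probes.** An *$\alpha$-probe* is a pair $(y,t)\in V\times\mathbb R_{\ge0}$ such that
$$\max\{\|y\|/R,\ t\}=1,\qquad\|tu^0+Jy-\alpha y\|\le\alpha R/16 .$$
It is *inner* if $t=1$, and *outer* otherwise. An outer probe has $\|y\|=R$.

For any $\alpha\in[S^{-2},2S]$, one inversion yields a probe. Let $\zeta=S^{-9}$, and define
$$M=\begin{pmatrix}J-\alpha I& u^0\end{pmatrix},\qquad P=\zeta^2(M^\top M+\zeta^2I)^{-1}.$$
The matrix $M$ has $N$ rows and $N+1$ columns, so it has a nonzero kernel. Hence $P$ has eigenvalue $1$, and its longest column has Euclidean norm at least $(N+1)^{-1/2}$. The singular values of $MP$ have the form $\sigma\zeta^2/(\sigma^2+\zeta^2)\le\zeta/2$. The longest column $z=(y,t)$ therefore satisfies
$$|z|_2\ge\tfrac12(N+1)^{-1/2},\qquad|Mz|_2\le\zeta,\tag{5.10}$$
with a factor of two to spare in each inequality.

By (5.9), any $z$ satisfying (5.10) has $\max\{\|y\|/R,|t|\}\ge S^{-4}$. Normalize $z$, and change its sign if $t<0$. The residual then has norm at most $S^5\zeta=S^{-4}\le\alpha R/16$, so we have a probe.

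**Binary search.** Let $\alpha_j=S^{-2}(5/4)^j$ for $0\le j\le j^*$, where $j^*=O(\ell)$ is the first index with $\alpha_{j^*}\ge S$. By (5.9), the pair $(0,1)$ is an inner $\alpha_{j^*}$-probe.

Compute an $\alpha_0$-probe $(y,t)$. If it is inner, return $v=y$ and $\alpha=S^{-2}$.

Otherwise, bisect the range of indices, always keeping an outer probe at the lower end and an inner probe at the upper end. This invariant requires no monotonicity in $\alpha$. After $O(\log L)$ probes, we have a value $\alpha$, an outer $\alpha$-probe $(y,t)$, and an inner $\frac54\alpha$-probe $(y',1)$.

**Interpolation.** For $\sigma\in[0,1]$, let
$$(y_\sigma,t_\sigma)=(1-\sigma)(y',1)+\sigma(y,t).$$
The function $\|y_\sigma\|-Rt_\sigma$ is nonpositive at $0$ and positive at $1$. Choose a root $\sigma$, which amounts to solving a quadratic equation.

We have $t_\sigma\ge1-\sigma$. The triangle inequality gives $Rt_\sigma=\|y_\sigma\|\ge(2\sigma-1)R$. Together these imply $3t_\sigma\ge2(1-\sigma)+(2\sigma-1)=1$. Set $v=y_\sigma/t_\sigma$, so that $\|v\|=R$.

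Combining the residuals of the two probes gives
$$t_\sigma\|U(v)-\alpha v\|=\|t_\sigma u^0+Jy_\sigma-\alpha y_\sigma\|\le\frac5{64}\alpha R+(1-\sigma)\frac\alpha4\|y'\| .$$
Dividing by $t_\sigma$, we obtain
$$\|U(v)-\alpha v\|\le\Big(\frac{15}{64}+\frac14\Big)\alpha R=\frac{31}{64}\,\alpha R.\qquad∎$$

#### 5.2.5 Proofs for Main Results

*Proof of Theorem 5.2.* Let $\beta=\eta\alpha=1/(144p)$. By Theorem 3.4, $x=x(v)$ is a strategy profile with $x_i\le2\pi_i$. By Theorem 3.5, $\|U(v)\|\le\frac32\alpha R$. Hence (3.3) gives
$$\sum_ew_e\rho_e^2\le4\eta^2\|U(v)\|^2\le9\beta^2R^2 .\tag{5.11}$$
Since $w_e\ge1/8$, it follows that $|\rho_e|\le9\beta R\le1/(16p)$.

If $\alpha=S^{-2}$, then $\eta=S^2/(144p)\ge S$, and the step is admissible.

Otherwise $\|v\|=R$, and
$$\langle v,U(v)\rangle\ge\alpha R^2-R\,\|U(v)-\alpha v\|\ge\alpha R^2/2 .$$
Using $F_e=w_e/s_e$, then (3.4), and then $H_i\mathbf 1=0$, we get
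$$-\sum_ew_e\rho_e=-\eta\sum_ix_i^\top Q_iu_i(x)=\eta\sum_iv_i^\top H_iu_i(x)=\eta\langle v,U(v)\rangle\ge\frac{\beta R^2}2 .$$
By (5.11), the left side of (5.1) is therefore at least
$$\frac{\beta R^2}2-36p\beta^2R^2=\frac{R^2}{576p}.\qquad∎$$

*Proof of Theorem 5.3 (convergence).* We use only that each step taken from slacks in $[1,S]$ is admissible. First, since $p\le\ell$, $nd^3/\varepsilon\le2^{3L}$ and $L\ge2$,
$$\frac{2dT}\varepsilon\le2^{23+3L}(30L)^4\le2^{43+7L}\le S.\tag{5.12}$$

We show by induction that if iteration $t$ begins, then $t\le T$ and all slacks lie in $[1,S]$. This holds for $t=1$.

Suppose that iteration $t$ begins and that the claim holds for all earlier iterations. All earlier steps were admissible. Each had mass less than $S/2$, since the algorithm did not stop, so each satisfied (5.1). By the smoothness and monotonicity in Theorem 3.3, each increased $\Phi$ by at least
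$$\frac{R^2}{1000p}=\frac1{2.5\cdot10^6\,p\ell}.$$
The total increase of $\Phi$ is at most $nd\cdot dp(1+\ln S)\le nd^2p\ell$. Hence $t-1\le2.5\cdot10^6\,nd^2p^2\ell^2$, which gives $t\le T$.

Each update replaces $s_e$ by $(1-\rho_e)s_e+1\ge1$. Since $|r_e|\le1$, the current slacks are at most $t+W\le T+S/2\le S$, by (5.12). This completes the induction.

Suppose that the algorithm stops after $t\le T$ iterations, with steps $(x^{(\tau)},\eta^{(\tau)})$ and final slacks $s$. Then
$$\sum_{\tau=1}^t\eta^{(\tau)}r(x^{(\tau)})=(t+1)\mathbf 1-s\le T\,\mathbf 1 .$$
Divide by $W\ge S/2$. By (5.12), the output mixture satisfies $\mathbb E_\mu[r]\le(\varepsilon/d)\mathbf 1$. ∎

#### 5.2.6 Finite Precision and Running Time

*Proof of Theorem 5.3 (implementation).* First round the payoffs down to multiples of $2^{-L-2}$. This changes the gain from any deviation by at most $\varepsilon/2$. The slack in (5.12) absorbs this error: since $44+7L\le30L$, the preceding proof in fact gives an $(\varepsilon/2)$-correlated equilibrium of the rounded game.

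We store every output $x$ and $\eta$ as dyadic rationals with a fixed number $O(L)$ of fractional bits. Then $s$ and $W$ are maintained exactly with $O(L)$ bits per entry, and errors do not accumulate between iterations. It remains to compute one admissible step.

**Weights.** The expression (5.2) is decreasing in $\lambda$ and positive at $\lambda=2^{-p}$. We can therefore find $\lambda_k$ by binary search over $O(p\ell)$ exponents. Each sign test compares two products of $O(d)$ integers with $O(pL)$ bits, which takes $\tilde O(d)$ time using a product tree. Thus all weights and rates are computed exactly in time $\tilde O(nd^2)$.

**Linear algebra.** Work to precision $S^{-C}$ for a large constant $C$. Call an error *negligible* if it is at most $S^{c-C}$ for an absolute constant $c$ that does not depend on $C$.

Each of $\pi_i$, $H_i$, $u^0$, $J$ and $P$ is obtained from the rates, slacks and payoffs by a constant number of stages of sums, products and inversions. All matrices involved have norm $S^{O(1)}$. The inverted matrices are those of Lemma 5.4 and $M^\top M+\zeta^2I$, whose inverses also have norm $S^{O(1)}$. By Lemma 5.5, all these objects can be computed with negligible error in time $\tilde O((nd)^\omega)$.

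**Prediction.** The longest computed column of $P$ still satisfies (5.10), so its exact normalization is a probe for the exact data. By (5.9), norms are evaluated with negligible error. A probe can thus be misclassified only if both $t$ and $\|y\|/R$ are negligibly far from $1$.

Consequently, $O(\ell)$ bisection steps find $\sigma$ for which $\|y_\sigma\|-Rt_\sigma$ is negligible in absolute value, and all inequalities in the interpolation argument hold up to negligible error. The proof of Theorem 3.5 gives residual at most $\frac{31}{64}\alpha R$ in both of its cases, while the statement allows $\frac12\alpha R$. Hence rescaling the computed $v$ by a factor negligibly far from $1$ gives a vector $v^*$ that satisfies Theorem 3.5 exactly.

**The step.** Compute $x(v)$ and $\eta$. Round each $x_i$ into the simplex by clipping negative entries and correcting the sum in the largest entry. The resulting step is negligibly far from the exact step for $v^*$.

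The proof of Theorem 5.2 leaves a margin in every condition of Definition 5.1. It gives $1/(16p)$ in place of $1/(4p)$, $S$ in place of $S/2$, and $R^2/(576p)$ in place of $R^2/(1000p)$. The quantities in these conditions are $S^{O(1)}$-Lipschitz in $(x,\eta)$ over the relevant range. For a sufficiently large constant $C$, the rounded step is therefore admissible.

Each iteration takes $\tilde O((nd)^\omega)$ time and $\tilde O(n^2d^2)$ space, and there are $\tilde O(nd^2)$ iterations. ∎

## 6 Conclusion

We showed that a correlated equilibrium of a bimatrix game can be found to high precision in time $\tilde O(d^{\omega+2})$ and nearly linear space, faster than general solvers can solve its linear program. The same algorithm handles polymatrix games with any number of players, without a cutting-plane method.

Several questions remain. A correlated equilibrium of a zero-sum game yields optimal strategies, so $d^\omega$ is the natural target for two players, and a factor of $d^2$ separates our bound from it. Maintaining inverses between iterations might reduce the dependence on $n$. Finally, the polymatrix assumption enters only through the fact that $U$ is affine and easy to form. A fast solution of the prediction problem for other utilities would extend the method to further succinct games, and a flow inequality for sequence-form strategies could extend it to extensive-form correlated equilibria.
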